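\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\E{\mathbb E}\def\cE{\mathcal E}
\def\va{\bm a}\def\vb{\bm b}\def\vd{\bm d}\def\ve{\bm e}\def\vf{\bm f}\def\vh{\bm h}
\def\vp{\bm p}\def\vu{\bm u}\def\vv{\bm v}\def\vw{\bm w}\def\vx{\bm x}\def\vy{\bm y}\def\vz{\bm z}
\def\vg{\bm\gamma}\def\vxi{\bm\xi}\def\veta{\bm\eta}\def\vt{\bm\vartheta}
\def\mB{\bm B}\def\mF{\bm F}\def\mG{\bm G}\def\mH{\bm H}\def\mI{\bm I}\def\mM{\bm M}
\def\mQ{\bm Q}\def\mS{\bm\Sigma}\def\mW{\bm W}\def\mX{\bm X}\def\mY{\bm Y}
\def\eps{\varepsilon}\def\T{\mathsf T}\def\F{\mathsf F}

\begin{document}
\title{Two Thresholds for Blind Super-Resolution of Point Sources:\\
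$r\sqrt s$ Samples to Locate, $rs$ to Recover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Fourier samples are needed to resolve $r$ separated point sources whose unknown point spread functions (PSFs) lie in a random subspace of dimension $s$. Existing guarantees need $rs$ samples times logarithmic factors, and are regarded as nearly optimal because there are about $rs$ unknowns. We show that, once $s$ exceeds a power of $\log n$, the problem has two distinct thresholds. The locations and amplitudes of sources of comparable strength can be estimated, to a small fraction of the Rayleigh length, from $n\asymp r\sqrt{s\log n}$ samples, and no method succeeds with fewer. Exact recovery of all parameters is possible from $n=(1+o(1))rs$ samples. The constant $1$ is optimal, whereas Vectorized Hankel Lift can fail up to $(2-o(1))rs$ samples. Both thresholds are attained in polynomial time. Under noise, the same algorithms achieve the minimax location error up to logarithmic factors on either side of $n=rs$, and above it they estimate the target matrix at the optimal rate $\sigma^2rs$.
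\end{abstract}

\section{Introduction}
\subsection{Problem formulation}

Blind super-resolution asks for the locations $\tau_k\in[0,1)$ and amplitudes $d_k>0$ of $r$ point sources, each blurred by its own unknown PSF, given $n$ consecutive Fourier coefficients of the blurred signal. Following \cite{YTW,CGMW}, we model the Fourier samples of the $k$th PSF as $\mB\vh_k$, where $\mB\in\C^{n\times s}$ is known and $\vh_k\in\C^s$ is an unknown unit vector. Write $\vb_j^*$ for the rows of $\mB$ and put $\vg_k=d_k\vh_k$. The data are
\begin{equation}\label{model}
y_j=\vb_j^*\vx_j+w_j,\qquad \vx_j=\sum_{k=1}^r\vg_ke^{-2\pi i\tau_kj},\qquad j=0,\dots,n-1,
\end{equation}
where $w_j$ is noise. The $\vx_j$ are the columns of the target matrix $\mX=\sum_k\vg_k\va_{\tau_k}^\T$, with $\va_\tau=(e^{-2\pi i\tau j})_{0\le j<n}$.

The established strategy is to recover $\mX$ and then extract the locations from it. Chen, Gao, Mao and Wei \cite{CGMW} minimize the nuclear norm of the block Hankel matrix $\mathcal H(\mX)=(\vx_{l+l'})_{l,l'}$ subject to the data. They prove that this program, Vectorized Hankel Lift, is exact for random $\mB$, separated sources and no noise once $n\gtrsim rs\log^4(sn)$. They leave open the optimal error bound under noise.

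Even with known locations, $\mX$ has $rs$ free parameters, so the strategy cannot work below the \emph{counting bound} $n=rs$. This raises three questions. Is the counting bound an obstacle to finding the sources, or only to finding their PSFs? Can an efficient algorithm reach it? And what is the best possible accuracy under noise?

\subsection{Locating the sources without recovering the matrix}

If $\E\vb_j\vb_j^*=\mI$, then $y_j\vb_j$ is an unbiased estimate of $\vx_j$. Consider $r$ sources of unit amplitude. Demodulating at $\tau_k$ and averaging gives $\vg_k$ plus an error of squared norm about $rs/n$, so the estimate of $\vg_k$ is useless when $n\ll rs$. However, the errors from two disjoint blocks of samples are independent vectors in $\C^s$, and their inner product is only of order $r\sqrt s/n$. The inner product of the two estimates therefore reveals the source as soon as $n\gg r\sqrt s$. Its modulus gives the amplitude and its phase gives the location. We call it the \emph{cross-periodogram}.

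Near $n=rs$, these location estimates are accurate enough to leave an essentially linear problem in $rs$ unknowns. We prove that this problem is well conditioned for $n\ge(1+\eps)rs$. Alternating between the two steps removes the interference among the sources and uncovers the weak ones. We obtain the following results for large $s$.
\begin{itemize}
\item The sources can be located from $n\gtrsim r\sqrt{s\log n}$ samples (Theorem~\ref{thm1}), and this order is necessary (Theorem~\ref{thm3}).
\item Exact recovery holds with $(1+\eps)rs$ samples plus lower-order terms (Theorem~\ref{thm2}). Vectorized Hankel Lift cannot achieve this (Proposition~\ref{propVHL}).
\item At noise level $\sigma$, the minimax location error is, up to logarithmic factors,
\begin{equation}\label{rate}
\frac1n\Big(\frac{\sigma}{\sqrt n}+\frac{V_*\sqrt s}{n}\Big),\qquad
V_*\asymp\begin{cases}\sigma^2+r&\text{below the counting bound},\\ \sigma^2&\text{above it}.\end{cases}
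\end{equation}
\end{itemize}

\subsection{Other Related Work}

Chi \cite{Chi} treated a PSF shared by all sources. Yang, Tang and Wakin \cite{YTW} analysed atomic norm minimization for \eqref{model}, with random $\vh_k$ and about $rs\log^3(sn)$ samples. Later work studies nonconvex methods built on the Hankel lift \cite{MC,ZCG,LCZ} and an extension to demixing, for which the bound $rs\log(sn)$ per user is stated \cite{WCF}. All these guarantees require at least an unspecified multiple of $rs$ samples. For noisy data, Li, Wakin and Tang \cite{LWT} bound the squared prediction error of atomic norm denoising by $\sigma^2r^2s$ times logarithms, given $n\gtrsim r^2s\log(nrs)$. They ask whether the extra factor $r$ can be removed.

The closest precedent for our first threshold is due to Ramesh, Murthy and Tyagi \cite{RMT}. They recover the common support of $s$ random $r$-sparse vectors, each observed separately through its own unstructured random matrix. With $n/s<r/2$ measurements per vector, their tight bound rearranges to $n\asymp r\sqrt s$ times the square root of a logarithm. The use of a second-order statistic, and of Fano's inequality with a Gaussian prior, follows their approach. In \eqref{model} the $s$ channels are mixed in every sample, the design has Fourier structure, the locations are continuous and the coefficients are deterministic. A related gap between subspace estimation and full recovery occurs for unbalanced incomplete matrices \cite{CLCPC}. For block-sparse vectors on a grid and dense Gaussian measurements, message passing approaches the counting bound as the blocks grow \cite{DJM}.

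Our algorithms borrow sharp windows, location by phase and iterated subtraction from sparse Fourier transforms \cite{HIKP,PS}. They also use one-step debiasing \cite{ZZ} and fresh samples in each round \cite{Gross}. The sharp constant rests on the matrix concentration theory of \cite{BBH,BH}.

\subsection{Notation and Organization}

We write $[n]=\{0,\dots,n-1\}$ and assume $n\ge3$. For $t\in\mathbb R/\mathbb Z$, $|t|$ is the distance to zero. The norm $\|\cdot\|$ is Euclidean or spectral, $\|\cdot\|_\F$ is the Frobenius norm, and $\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$. We put $\vd=(d_k)$ and $d_{\max}=\max_kd_k$. The letters $c,C$, with or without subscripts, and the constants hidden in $\lesssim$ are absolute.

Section~\ref{sec2} states the algorithms and results. Section~\ref{sec3} reduces the upper bounds to two lemmas, which are proved in Section~\ref{sec4}. Section~\ref{sec5} proves the lower bounds, Section~\ref{sec6} contains auxiliary results, and Section~\ref{sec7} concludes.

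\section{Cross-Periodogram Estimators and Recovery Guarantees}\label{sec2}

The following assumptions are in force throughout.

\begin{assumption}\label{as1}
The entries of $\mB$ are independent real or complex variables with mean zero, variance one and squared modulus at most $\mu$. The $w_j$ are centered, independent of each other and of $\mB$, and satisfy $\|w_j\|_{L^p}\le\sigma\sqrt p$ for all $p\ge2$.
\end{assumption}

\begin{assumption}\label{as2}
The parameters $\tau_k,d_k,\vh_k$ are deterministic, and $|\tau_k-\tau_{k'}|\ge\Delta$ for $k\ne k'$, where $0<\Delta\le1/r$.
\end{assumption}

Note that $\mu\ge1$. Assumption~\ref{as1} covers the Rademacher and uniform ensembles considered in \cite{CGMW}, and Gaussian noise of variance $\sigma^2$. The unit vectors $\vh_k$ are arbitrary.

\subsection{Localization below the counting bound}

Given integers $m$ and $\ell$, let $U_0$ be uniform on $[\lfloor m/2\rfloor]$ and let $U_1,\dots,U_\ell$ be uniform on $[\lfloor m/(2\ell)\rfloor]$, all independent. Define
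\[
\omega_l=\mathbb P(U_0+\dots+U_\ell=l),\qquad K(t)=\sum_{l\in[m]}\omega_le^{2\pi itl},\qquad \rho=6\ell/m.
\]

\begin{algo}[Cross-periodogram]\label{alg1}\upshape
The input consists of a starting index $a$, integers $m,\ell$, a threshold $\theta$ and a preliminary estimate $\widehat\mX$ with columns $\hat\vx_j$.
\begin{enumerate}
\item For $a\le j<a+2m$, set $\vz_j=\hat\vx_j+(y_j-\vb_j^*\hat\vx_j)\vb_j$.
\item For $\tau$ on the grid of spacing $1/(50m)$, compute $Z(\tau)=\vu_0(\tau)^*\vu_1(\tau)$, where
\[
\vu_\nu(\tau)=\sum_{l\in[m]}\omega_l\,\vz_{a+\nu m+l}\,e^{2\pi i\tau(a+\nu m+l)},\qquad\nu=0,1.
\]
\item Keep the grid points with $|Z(\tau)|\ge\theta^2$, and group points that are within $2\rho$ of each other.
\item In each group let $\tilde\tau$ maximize $|Z|$. With $\arg\in(-\pi,\pi]$, report
\[
\hat\tau=\tilde\tau-\frac{\arg Z(\tilde\tau)}{2\pi m},\qquad
\hat d=\frac{|Z(\tilde\tau)|^{1/2}}{|K(\tilde\tau-\hat\tau)|}.
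\]
\end{enumerate}
\end{algo}
The main cost is $2s$ fast Fourier transforms of length $50m$.

\begin{theorem}[Localization]\label{thm1}
Put $L=\lceil\log n\rceil$, $m=\lfloor n/2\rfloor$ and $V=\|\vd\|^2+\sigma^2$. Suppose that $n\ge CrL^3$ and $2\le\ell\le m\Delta/30$. Define
\[
\alpha=\mu\sqrt{\frac{VL}{n}}+3^{-\ell}d_{\max},\qquad
\beta=\frac{\mu^2V\sqrt{L(s+L)}}{n}+9^{-\ell}d_{\max}^2 .
\]
Run Algorithm~\ref{alg1} with $a=0$, $\widehat\mX=\bm0$ and any $\theta$ with $\theta^2\ge C\beta$. With probability at least $1-n^{-4}$, the reported pairs correspond to distinct sources, every source with $d_k\ge2\theta$ is reported, and each reported source satisfies
\[
n|\hat\tau_k-\tau_k|+\Big|\frac{\hat d_k}{d_k}-1\Big|\lesssim\frac{\alpha}{d_k}+\frac{\beta}{d_k^2}.
\]
\end{theorem}

For example, let $d_k\in[\frac12,2]$, $\sigma\le1$ and $\mu=O(1)$. Take $\theta=1/4$ and $\ell$ a large constant. Then all sources are found, with location error at most $0.01/n$ and amplitude error at most one percent, as soon as
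\begin{equation}\label{simple}
n\gtrsim r\sqrt{s\log n}+r\log^3n+1/\Delta .
\end{equation}

\subsection{Recovery at the counting bound}

\begin{algo}[Alternating localization and least squares]\label{alg2}\upshape
The input consists of $\eps\in(0,\frac12]$, the constant $\mu$, a bound $D\ge\|\vd\|$ and a noise bound $\sigma>0$. Set
\[
L=\lceil\log(n+nD/\sigma)\rceil,\quad m=\Big\lfloor\frac{\eps n}{20L}\Big\rfloor,\quad N=n-2Lm,\quad
V_t=8^{-t}D^2+C_2\eps^{-4}\sigma^2 .
\]
Start from $\widehat\mX_0=\bm0$. For $t=1,\dots,L$, perform two steps.
\begin{enumerate}
\item Run Algorithm~\ref{alg1} with $a=N+2(t-1)m$, $\ell=L$, the estimate $\widehat\mX_{t-1}$, and the threshold given by
\[
\theta_t^2=C_1\mu^2L^4\eps^{-5}\sqrt s\,V_{t-1}/n.
\]
\item With the reported locations fixed, fit $\widehat\mX_t=\sum_k\hat\vg_k\va_{\hat\tau_k}^\T$ to $y_0,\dots,y_{N-1}$ by linear least squares.
\end{enumerate}
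Return $\widehat\mX=\widehat\mX_L$ and the pairs reported in the last round.
\end{algo}

\begin{theorem}[Recovery with the sharp constant]\label{thm2}
There are absolute constants $C_0,C_1,C_2$ with the following property. Put $\Lambda=C_0\mu^2L^4\eps^{-11}$ and suppose that
\begin{equation}\label{samples}
n\ge(1+\eps)\,rs+\Lambda\big(r\sqrt s+1/\Delta\big).
\end{equation}
Then Algorithm~\ref{alg2} satisfies the following with probability at least $1-n^{-4}$.
\begin{enumerate}
\item[(i)] $\|\widehat\mX-\mX\|_\F^2\le\sigma^2r\,(C\eps^{-4}s+\Lambda\sqrt s)$.
\item[(ii)] The reported pairs correspond to distinct sources, and every source with $d_k^2\ge\Lambda\sigma^2\sqrt s/n$ is reported. Each reported source satisfies
\[
n|\hat\tau_k-\tau_k|+\Big|\frac{\hat d_k}{d_k}-1\Big|\le\Lambda\Big(\frac{\sigma}{d_k\sqrt n}+\frac{\sigma^2\sqrt s}{d_k^2n}\Big).
\]
\item[(iii)] Suppose $\vw=\bm0$ and $d_k\ge d_0>0$ for all $k$. If the algorithm is run with $\sigma=d_0^2/(nD)$, so that $L\asymp\log(nD/d_0)$, then it reports all $r$ sources. The Gauss--Newton iteration on $y_0,\dots,y_{N-1}$, started from its output, converges quadratically to the exact parameters $(\vg_k,\tau_k)_{k=1}^r$.
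\end{enumerate}
\end{theorem}

\begin{remark}\upshape
The second term of \eqref{samples} is $o(rs)$ when $s\gg\Lambda^2$ and $\Delta\gg\Lambda/(rs)$. The failure probability in \cite{CGMW} contains a term $ns^{-c}$, so that result is informative when $s$ is at least a power of $n$. In that range, for bounded $\mu$ and polynomial dynamic range, we may let $\eps\to0$ and obtain $n=(1+o(1))rs$ under the stated separation.

In other respects \cite{CGMW} is more general. It allows separation of order $1/n$, has no dependence on the dynamic range, and allows dependent entries within a row of $\mB$. Our proofs do not cover the last case. For instance, if the $\vb_j$ are random rows of a DFT matrix and all $\vh_k$ are parallel to one such row, only about $n/s$ noiseless samples are nonzero.
\end{remark}

\subsection{Lower bounds}

Let $\mathcal X$ be the class of signals with $r$ sources, separation $\Delta$ and amplitudes in $[\frac12,2]$. We measure the error of an estimated set of locations by its Hausdorff distance from the true set.

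\begin{theorem}[Information-theoretic limits]\label{thm3}
Let $\eps\in(0,\frac12]$, $r\ge2$, $n\ge Cr$, $\Delta\le1/(4r)$ and $s\ge C\mu\eps^{-6}\log^4(ns)$. Let the noise be circular complex Gaussian with variance $\sigma^2\ge0$. Put $V_*=\sigma^2+\eps^2r$ if $n\le(1-\eps)(r-1)s$, and $V_*=\sigma^2$ otherwise. For every estimator based on $(\vy,\mB)$ there is a signal in $\mathcal X$ on which its location error is at least $\zeta$ with probability at least $1/3$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\zeta=1/n$, provided that $n\le cV_*\sqrt{s\log n}$;
\item[(ii)] $\zeta=\dfrac cn\min\Big\{1,\ \dfrac{\sigma}{\sqrt n}+\dfrac{V_*\sqrt s}{n}\Big\}$.
\end{enumerate}
Moreover, even with known locations, every estimator satisfies $\sup_{\vg_1,\dots,\vg_r}\E\|\widehat\mX-\mX\|_\F^2\ge\sigma^2rs$.
\end{theorem}

\begin{remark}\upshape
Let $\mu=O(1)$. With $\eps=\frac12$, part (i) shows that the term $r\sqrt{s\log n}$ in \eqref{simple} is optimal up to a constant, even without noise. Part (ii) shows that the locations alone cannot be found exactly below the counting bound.

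Now fix $\eps$ and suppose $n\Delta$ exceeds a suitable power of $L$. Theorem~\ref{thm1} with $\ell=L$ matches part (ii) for $n\le(1-\eps)(r-1)s$, because $\sqrt{r/n}\le r\sqrt s/n$ there. Theorem~\ref{thm2} matches it under \eqref{samples}. This proves \eqref{rate} up to powers of $L$, whenever the bracket in \eqref{rate} is below a suitable inverse power of $L$. For $s\ge\Lambda^2$, Theorem~\ref{thm2}(i) has the optimal order $\sigma^2rs$ with no logarithmic factor.
\end{remark}

The constant $1$ cannot be obtained from a sharper analysis of the convex program.

\begin{proposition}\label{propVHL}
Let $\eps$ and $s$ be as in Theorem~\ref{thm3}. Suppose $n=2n_1-1\le(2-\eps)rs$, where $r$ divides $n_1$. Let $\vw=\bm0$, $\tau_k=k/r$ modulo one, and $\vg_k=\ve_0$ for all $k$. With probability at least $1-n^{-1}$, the true $\mX$ does not minimize the nuclear norm of $\mathcal H(\mX)\in\C^{sn_1\times n_1}$ subject to the data.
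\end{proposition}

\section{Proof Architecture of Main Results}\label{sec3}
\subsection{Preliminaries}

We use the moment form of Talagrand's inequality.

\begin{lemma}[{\cite[Proposition 3.1]{GLZ}}]\label{lemGLZ}
Let $\vxi_j$ be independent centered random vectors in a Euclidean space. For $p\ge2$,
\[
\Big\|\sum_j\vxi_j\Big\|_{L^p}\lesssim\Big(\sum_j\E\|\vxi_j\|^2\Big)^{1/2}
+\sqrt p\sup_{\|\vv\|=1}\Big(\sum_j\E|\vv^*\vxi_j|^2\Big)^{1/2}
+p\,\big\|\max_j\|\vxi_j\|\big\|_{L^p}.
\]
\end{lemma}
For at most $n$ summands and $p\ge\log n$, the norm of the maximum is at most $e\max_j\|\vxi_j\|_{L^p}$.

A \emph{pilot} is a matrix $\widehat\mX=\sum_{k=1}^r\hat\vg_k\va_{\hat\tau_k}^\T$ with $\delta_k:=n(\hat\tau_k-\tau_k)\in[-1,1]$. A source that has not been found is represented by $\hat\vg_k=\bm0$ and $\hat\tau_k=\tau_k$. The error of the pilot is defined by
\[
\cE^2=\sum_{k=1}^r\big(\|\hat\vg_k-\vg_k\|^2+d_k^2\delta_k^2\big).
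\]
The zero matrix is a pilot with $\cE=\|\vd\|$.

\begin{lemma}\label{lemPilot}
For every pilot, $\|\hat\vx_j-\vx_j\|^2\lesssim r\cE^2$ for all $j\in[n]$. For every interval $J\subset[n]$ with $|J|\ge1/\Delta$,
\[
\sum_{j\in J}\|\hat\vx_j-\vx_j\|^2\lesssim|J|\,\cE^2 .
\]
\end{lemma}
\begin{proof}
Put $\vv_{k,0}=\hat\vg_k-\vg_k$ and $\vv_{k,p}=\delta_k^p\hat\vg_k$ for $p\ge1$. Then $\sum_k\|\vv_{k,p}\|^2\le2\cE^2$ for every $p$, and
\[
\hat\vx_j-\vx_j=\sum_{p\ge0}\frac{(-2\pi ij/n)^p}{p!}\sum_k\vv_{k,p}e^{-2\pi i\tau_kj}.
\]
The first claim follows from the Cauchy--Schwarz inequality. The second follows from the triangle inequality in $p$ and the large sieve \cite{Mont}, which gives
\[
\sum_{j\in J}\Big\|\sum_k\vv_ke^{-2\pi i\tau_kj}\Big\|^2\le(|J|+1/\Delta)\sum_k\|\vv_k\|^2.\qedhere
\]
\end{proof}

\subsection{Two key lemmas}

The first lemma says that the fluctuations in Algorithm~\ref{alg1} are governed by the error of the pilot rather than by the size of the signal.

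\begin{lemma}\label{lemRound}
Let $L\ge\log n$, $m\ge CrL^3$, $2\le\ell\le m\Delta/30$ and $0\le a\le n-2m$. Let $\widehat\mX$ be a deterministic pilot with $\cE^2+\sigma^2\le V$. Define $\alpha,\beta$ as in Theorem~\ref{thm1}, with $m$ in place of $n$, and suppose $\theta^2\ge C\beta$. With probability at least $1-e^{-5L}$, Algorithm~\ref{alg1} reports distinct sources, reports every source with $d_k\ge2\theta$, and reports none with $d_k<\theta/2$. On the same event, each reported source satisfies
\begin{equation}\label{round}
m|\hat\tau_k-\tau_k|+\Big|\frac{\hat d_k}{d_k}-1\Big|\lesssim\frac\alpha{d_k}+\frac\beta{d_k^2}\lesssim\frac{\sqrt\beta}{d_k}.
\end{equation}
\end{lemma}

The second lemma concerns the first $N$ samples. For $j\in[N]$ let
\[
\phi_j=\frac{\sqrt3\,(2j-N+1)}{\sqrt{N^2-1}},\qquad\text{so that}\quad
\sum_j\phi_j=0,\quad\sum_j\phi_j^2=N,\quad|\phi_j|\le\sqrt3 .
\]
Define linear maps $\mF_j:\C^{rs+r}\to\C^s$ and $\mM:\C^{rs+r}\to\C^N$ by
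\begin{equation}\label{defM}
\mF_j(\vv,\bm t)=\frac1{\sqrt N}\sum_{k=1}^r(\vv_k+t_k\phi_j\vh_k)e^{-2\pi i\tau_kj},\qquad
[\mM(\vv,\bm t)]_j=\vb_j^*\mF_j(\vv,\bm t).
\end{equation}
The variables $\vv_k$ describe changes of the coefficients, and the $t_k$ describe changes of the locations.

\begin{lemma}\label{lemLS}
Assume \eqref{samples} with $C_0$ large. There is an event of probability at least $1-2e^{-5L}$, determined by $(\vb_j,w_j)_{j<N}$, on which $\sigma_{\min}(\mM)\ge\eps/12$ and the following holds. For every set $S$ of sources and all locations $(\hat\tau_k)_{k\in S}$ with $|\delta_k|\le c_1\eps$, the least squares fit at these locations is a pilot with
\begin{equation}\label{LS}
\cE^2\lesssim\eps^{-2}\Big(\sum_{k\notin S}d_k^2+\sum_{k\in S}d_k^2\delta_k^2\Big)+\eps^{-4}\sigma^2\,\frac{rs+L}{n}.
\end{equation}
\end{lemma}

Uniformity in $S$ and $\hat\tau_k$ is what allows the same $N$ samples to be used in every round.

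\subsection{Completing the proofs}

Theorem~\ref{thm1} is Lemma~\ref{lemRound} with the zero pilot. We turn to Theorem~\ref{thm2}. The constants are chosen in the order $C_1,C_2,C_0$.

By \eqref{samples} we have $n/m\le40L/\eps$, $m\ge CrL^3$ and $m\Delta\ge30L$. Work on the event of Lemma~\ref{lemLS}. We show by induction that $\widehat\mX_t$ is a pilot whose error satisfies
\begin{equation}\label{induction}
\cE_t^2+\sigma^2\le V_t .
\end{equation}
This holds for $t=0$.

\paragraph{The induction step.}
The pilot $\widehat\mX_{t-1}$ is independent of the $2m$ samples used for localization in round $t$. We may therefore condition on the past and apply Lemma~\ref{lemRound} with $V=V_{t-1}$. Since $3^{-L}D\le\sigma/n$ and $L(s+L)\le2L^2s$,
\begin{equation}\label{ab}
\alpha\lesssim\mu\sqrt{V_{t-1}L/m},\qquad
\beta\lesssim\mu^2V_{t-1}L\sqrt s/m,\qquad
(n/m)^2\beta\lesssim\eps^2\theta_t^2/C_1 .
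\end{equation}
For large $C_1$, the threshold is admissible. By \eqref{round}, each reported source has $d_k|\delta_k|\lesssim\eps\theta_t/\sqrt{C_1}$. It also has $d_k\ge\theta_t/2$, so $|\delta_k|\le c_1\eps$. Each missed source has $d_k<2\theta_t$. Thus \eqref{LS} gives
\begin{equation}\label{rec}
\cE_t^2\lesssim\eps^{-2}r\theta_t^2+\eps^{-4}\sigma^2\frac{rs+L}{n}
=C_1\mu^2L^4\eps^{-7}\frac{r\sqrt s}{n}V_{t-1}+\eps^{-4}\sigma^2\frac{rs+L}{n}.
\end{equation}
For large $C_0$, this and \eqref{samples} yield $\cE_t^2+\sigma^2\le V_{t-1}/16+C\eps^{-4}\sigma^2$. The right side is at most $V_t$ if $C_2\ge2C$. This proves \eqref{induction}. The total failure probability is at most $(L+2)e^{-5L}\le n^{-4}$.

\paragraph{Parts (i) and (ii).}
The choice of $L$ gives $V_{L-1}\lesssim\eps^{-4}\sigma^2$. Insert this in \eqref{rec} and use $\|\widehat\mX-\mX\|_\F^2\lesssim n\cE_L^2$ from Lemma~\ref{lemPilot}. This proves (i). In the last round, \eqref{ab} gives
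\[
\theta_L^2\lesssim\mu^2L^4\eps^{-9}\frac{\sigma^2\sqrt s}{n},\qquad
\frac nm\alpha\lesssim\mu L^2\eps^{-7/2}\frac\sigma{\sqrt n},\qquad
\frac nm\beta\lesssim\mu^2L^3\eps^{-6}\frac{\sigma^2\sqrt s}{n}.
\]
Part (ii) follows from Lemma~\ref{lemRound}.

\paragraph{Part (iii).}
Rescale so that $D=1$. Then $d_0\le d_k\le1$ and $\sigma=d_0^2/n$, and (ii) shows that all sources are reported. Regard $\vt=(\vg_k,n\tau_k)_k$ as a point of a real Euclidean space, and let $\Phi(\vt)=N^{-1/2}(\vb_j^*\vx_j)_{j<N}$. By \eqref{induction}, the output $\hat\vt$ satisfies
\[
\|\hat\vt-\vt\|\le\cE_L/d_0\lesssim d_0/(\eps^2n).
\]
We can write $j/n=p_0+p_1\phi_j$ with $0\le p_0\le1$ and $\frac14\le p_1\le1$. Hence
\[
\Phi'(\vt)(\vv,\bm t)=\mM\big((\vv_k-2\pi ip_0t_k\vg_k)_k,\ (-2\pi ip_1d_kt_k)_k\big),
\]
and so $\sigma_{\min}(\Phi'(\vt))\gtrsim\eps d_0$. On the unit ball around $\vt$, the second derivative of each $\vx_j$ is bounded by an absolute constant. Since $\|\vb_j\|\le\sqrt{\mu s}$, the derivative $\Phi'$ is $C\sqrt{\mu s}$-Lipschitz there.

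A Gauss--Newton step maps $\vt'$ to $\vt''=\vt'+\Phi'(\vt')^\dagger(\Phi(\vt)-\Phi(\vt'))$. If $\|\vt'-\vt\|\le c\eps d_0/\sqrt{\mu s}$, then $\sigma_{\min}(\Phi'(\vt'))\gtrsim\eps d_0$, and Taylor's formula gives
\[
\|\vt''-\vt\|\le\frac{C\sqrt{\mu s}}{\eps d_0}\|\vt'-\vt\|^2\le\frac12\|\vt'-\vt\| .
\]
The point $\hat\vt$ lies in this ball because $n\ge\sqrt{s\Lambda}$. This proves (iii). \qed

\section{Proofs of Lemmas \ref{lemRound} and \ref{lemLS}}\label{sec4}
\subsection{Proof of Lemma \ref{lemRound}}

\paragraph{Fluctuations.}
Put $\vf_j=\vx_j-\hat\vx_j$ and $\kappa_j=\|\vf_j\|+\sigma$. The vectors
\[
\vxi_j=\vz_j-\vx_j=(\vb_j^*\vf_j+w_j)\vb_j-\vf_j
\]
are independent and centered. Hoeffding's inequality gives $\|\vv^*\vb_j\|_{L^p}\lesssim\sqrt{\mu p}$ for unit vectors $\vv$. Also $\|\vb_j\|\le\sqrt{\mu s}$. Therefore, for all $p\ge2$,
\[
\|\vv^*\vxi_j\|_{L^p}\lesssim\mu p\,\kappa_j,\qquad\|\vxi_j\|_{L^p}\lesssim\mu\sqrt{sp}\,\kappa_j .
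\]
Since $\omega_l\le3/m$, Lemma~\ref{lemPilot} shows that on either block
\[
\sum_l\omega_l^2\kappa_{a+\nu m+l}^2\lesssim V/m,\qquad
\max_l\omega_l\kappa_{a+\nu m+l}\lesssim\sqrt{rV}/m .
\]
Fix $\tau$ and write $\vu_\nu=\E\vu_\nu+\veta_\nu$. Apply Lemma~\ref{lemGLZ} with $p=8L$, first to $\vv^*\veta_\nu$ and then to $\veta_\nu$. Using $m\ge rL^3$, we get
\begin{align*}
\|\vv^*\veta_\nu\|_{L^p}&\lesssim\mu\sqrt{pV/m}+\mu p^2\sqrt{rV}/m\lesssim\mu\sqrt{LV/m},\\
\|\veta_\nu\|_{L^p}&\lesssim\mu\sqrt{(s+p)V/m}+\mu p^{3/2}\sqrt{srV}/m\lesssim\mu\sqrt{(s+L)V/m}.
\end{align*}
The vectors $\veta_0$ and $\veta_1$ are independent. Conditioning on one of them shows that $\|\veta_0^*\veta_1\|_{L^p}$ is at most a constant times the product of these two bounds, hence $O(\beta)$. Markov's inequality and a union bound over the $50m$ grid points now show that, with probability at least $1-e^{-5L}$,
\begin{equation}\label{fluct}
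\big|Z(\tau)-(\E\vu_0)^*(\E\vu_1)\big|\lesssim\alpha\big(\|\E\vu_0\|+\|\E\vu_1\|\big)+\beta
\end{equation}
at every grid point. The rest of the proof is deterministic.

\paragraph{The mean.}
We have
\[
\E\vu_\nu(\tau)=\sum_k\vg_ke^{2\pi i(\tau-\tau_k)(a+\nu m)}K(\tau-\tau_k).
\]
Since $\Delta\ge5\rho$, at most one source lies within $\rho$ of $\tau$. By Lemma~\ref{lemWindow}, the other sources contribute a vector of norm at most
\[
2\cdot3^{-\ell}d_{\max}\sum_{q\ge0}(1+5q)^{-2}\le3\cdot3^{-\ell}d_{\max}.
\]
Combining this with \eqref{fluct} and $\alpha^2\le2\beta$ gives
\begin{equation}\label{shape}
\big|Z(\tau)-d_k^2|K(\tau-\tau_k)|^2e^{2\pi im(\tau-\tau_k)}\big|\le C_3(\alpha d_k+\beta)
\qquad\text{if }|\tau-\tau_k|<\rho .
\end{equation}
If no source is within $\rho$ of $\tau$, then $|Z(\tau)|\le C_3\beta$.

\paragraph{Detection.}
Suppose that $\theta^2/\beta$ is a sufficiently large constant or more. Then every kept point is within $\rho$ of a source with $d_k\ge\theta/2$. Points near the same source are within $2\rho$ of each other, and points near different sources are at least $3\rho$ apart. So the groups correspond to distinct sources.

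For a source with $d_k\ge\theta/2$, put $\chi=C_3(\alpha/d_k+\beta/d_k^2)$. We have $\chi\lesssim\sqrt\beta/d_k$, and we may assume $\chi\le0.01$. Some grid point is within $1/(100m)$ of $\tau_k$. By Lemma~\ref{lemWindow} and \eqref{shape}, $|Z|\ge0.988\,d_k^2$ there. In particular, the source is reported if $d_k\ge2\theta$.

\paragraph{Accuracy.}
If the source is reported, the maximizer also has $|Z(\tilde\tau)|\ge0.988\,d_k^2$. By \eqref{shape}, $|K(\tilde\tau-\tau_k)|^2\ge0.978$. Lemma~\ref{lemWindow} then forces $|\tilde\tau-\tau_k|<1/(4m)$. The phase $2\pi m(\tilde\tau-\tau_k)$ thus lies in $(-\pi/2,\pi/2)$, and by \eqref{shape} it differs from $\arg Z(\tilde\tau)$ by at most $1.1\chi$. Hence $2\pi m|\hat\tau_k-\tau_k|\le1.1\chi$.

Finally, $|K|^2$ is $2\pi m$-Lipschitz, so $|K(\tilde\tau-\hat\tau_k)|^2$ is within $1.1\chi$ of $|K(\tilde\tau-\tau_k)|^2$. Together with \eqref{shape}, this gives $\hat d_k^2=d_k^2(1+O(\chi))$ and proves \eqref{round}. \qed

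\subsection{Proof of Lemma \ref{lemLS}}

\paragraph{Conditioning at the true locations.}
Note that $N\ge(1-\eps/10)n$. We apply Lemma~\ref{lemFree} to
\[
\mM=\sum_{j,l}\overline{\vb_j[l]}\;\ve_j\ve_l^\T\mF_j .
\]
First consider $\E\mM^*\mM=\sum_j\mF_j^*\mF_j$, divided into blocks of size $s+1$ indexed by the sources. The diagonal blocks are identities, by the choice of $\phi_j$. The norm of the block $(k,k')$ is at most a constant times
\[
\max_{q=0,1,2}\Big|\frac1N\sum_j\phi_j^qe^{2\pi i(\tau_k-\tau_{k'})j}\Big|\lesssim\frac1{N|\tau_k-\tau_{k'}|},
\]
by summation by parts. Summing over $k'\ne k$ gives
\[
\|\E\mM^*\mM-\mI\|\lesssim\frac{\log(2r)}{N\Delta},
\]
and this bound is at most $\eps/100$ by \eqref{samples}.

Next, $\E\mM\mM^*$ is diagonal, with entries
\[
\|\mF_j\|_\F^2\le\frac{r(s+3)}N\le\frac1{(1+\eps)(1-\eps/10)}\le1-0.4\eps .
\]
So Lemma~\ref{lemFree} applies with a gap $g\ge\eps/6$. Its parameter $\varrho^2$ can be taken to be $\max_j\|\mF_j\|^2\le4r/N$. The required inequality $\mu\varrho^2L^4\le cg^6$ follows from \eqref{samples}. With probability at least $1-e^{-5L}$, we conclude that $\sigma_{\min}(\mM)\ge\eps/12$ and $\|\mM\|\le5$. Fix such a $\mB$.

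\paragraph{Perturbed locations.}
Let $\mM_0$ be the restriction of $\mM$ to $\bm t=\bm0$. Let $\widehat\mM$ be the same map with each $\tau_k$ replaced by $\hat\tau_k$, where $\delta_k=0$ for $k\notin S$. With $\mQ=\operatorname{diag}(j/n)_{j<N}$ and $\bm R=\operatorname{diag}(\delta_k\mI_s)_k$,
\begin{equation}\label{taylor}
\widehat\mM=\sum_{p\ge0}\frac{(-2\pi i)^p}{p!}\,\mQ^p\mM_0\bm R^p .
\end{equation}
Thus $\|(\widehat\mM-\mM_0)\vv\|\lesssim\|\bm R\vv\|$ for every $\vv$. For small $c_1$ this implies $\sigma_{\min}(\widehat\mM)\ge\eps/24$. The same bound holds for the submatrix $\widehat\mM_S$ formed by the blocks in $S$.

\paragraph{Noise.}
In the rest of this proof, $\vw$ and $\vy$ denote the first $N$ entries. By \eqref{taylor}, for all admissible locations,
\[
\|\widehat\mM^*\vw\|\le\Xi:=\sum_{p\ge0}\frac{(2\pi)^p}{p!}\|\mM_0^*\mQ^p\vw\| .
\]
We have $\|\mM_0\|_\F\le5\sqrt{rs}$, and the rows of $\mM_0$ have norm at most $\sqrt{\mu rs/N}$. Apply Lemma~\ref{lemGLZ} to each term, with expectation over $\vw$. Since $N\ge\mu L^3$,
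\[
\|\Xi\|_{L^{5L}}\lesssim\sigma\big(\sqrt{rs}+\sqrt L+L^{3/2}\sqrt{\mu rs/N}\big)\lesssim\sigma\sqrt{rs+L}.
\]
Hence $\Xi\lesssim\sigma\sqrt{rs+L}$ with probability at least $1-e^{-5L}$.

\paragraph{The least squares error.}
Let $\vg=(\vg_k)_k$, and let $\vg_S$ be $\vg$ with the blocks outside $S$ set to zero. Then
\[
N^{-1/2}\vy-\widehat\mM\vg_S=\mM_0(\vg-\vg_S)-(\widehat\mM-\mM_0)\vg_S+N^{-1/2}\vw .
\]
The error of the fitted coefficients on $S$ is obtained by applying $\widehat\mM_S^\dagger$ to this vector. Therefore
\[
\|\hat\vg-\vg_S\|\lesssim\eps^{-1}\big(\|\vg-\vg_S\|+\|\bm R\vg\|\big)+\eps^{-2}\,\Xi/\sqrt N ,
\]
which implies \eqref{LS}. \qed

\section{Proofs of Theorem \ref{thm3} and Proposition \ref{propVHL}}\label{sec5}
\subsection{Proof of Theorem \ref{thm3}}

We may assume $V_*>0$. Put $q=r-1$. Place $q$ sources at the multiples of $1/q$, and place the last one at a point $t$ at distance at least $1/(4q)$ from them. The admissible $t$ fill $q$ arcs of length $1/(2q)$. The configurations for $t$ and $t'$ are at Hausdorff distance at least $\min\{|t-t'|,1/(4q)\}$.

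\paragraph{A Gaussian prior.}
Draw the $\vg_k$ independently from $\mathcal{CN}(\bm0,\mI/s)$. The signal then lies in $\mathcal X$ with probability at least $1-2re^{-cs}\ge0.99$. Given $\mB$, the vector $\vy$ is circular Gaussian with covariance
\[
\mS_t[j,j']=\sigma^2\mathbf 1_{j=j'}+q\,\mathbf 1_{j\equiv j'\ (\mathrm{mod}\ q)}\,\mW[j,j']+e^{-2\pi it(j-j')}\mW[j,j'],
\qquad\mW=\mB\mB^*/s .
\]
Each of the three terms is positive semidefinite. The second is block diagonal over the residue classes modulo $q$.

If $n\le(1-\eps)qs$, each class has at most $(1-\eps/2)s$ elements. Its block of $\mW$ is $\mY^*\mY$, where $\mY$ has columns $\vb_j/\sqrt s$. Apply Lemma~\ref{lemFree} to $\mY$, with $g\ge\eps/4$, $\varrho^2=1/s$ and $L=\log(ns)$. With probability at least $0.99$, all these blocks are $\succeq(\eps/8)^2\mI$. So in either case of the definition of $V_*$, we have $\mS_t\succeq cV_*\mI$ for all $t$.

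For $j\ne j'$ we have $\E|\mW[j,j']|^2=1/s$. By Markov's inequality, $\sum_{j\ne j'}|\mW[j,j']|^2\le100n^2/s$ with probability at least $0.99$. Fix a $\mB$ with both properties.

\paragraph{Divergences.}
The symmetrized Kullback--Leibler divergence between the laws for $t$ and $t'$ equals $\|\mS_t^{-1/2}(\mS_t-\mS_{t'})\mS_{t'}^{-1/2}\|_\F^2$. The matrix $\mS_t-\mS_{t'}$ has zero diagonal. Hence
\begin{equation}\label{KL}
\mathrm{KL}(t\,\|\,t')\lesssim\frac{n^2}{sV_*^2}\min\{1,\ n^2|t-t'|^2\}.
\end{equation}

For (i), choose at least $n/4$ admissible points at mutual distance at least $2/n$. Under the hypothesis of (i), the divergences \eqref{KL} are at most $\frac14\log n$. By Fano's inequality \cite{Tsy}, any test among these points errs with average probability at least $0.45$. An estimate with error less than $1/n$ would identify the correct point. Now average over $\mB$ and discard the event that the signal is not in $\mathcal X$. Some signal in $\mathcal X$ must have failure probability at least $0.45\cdot0.98-0.01>1/3$.

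For (ii), take $t=1/(2q)$ and $t'=t+2\zeta$. If $n\zeta\le c\min\{1,V_*\sqrt s/n\}$, then \eqref{KL} is at most $0.02$. By Pinsker's inequality, any test errs with average probability at least $0.45$, and we conclude as before. For the other term of $\zeta$, use the same two configurations with all $\vg_k=\ve_0$. The divergence between the joint laws of $(\vy,\mB)$ is
\[
\sigma^{-2}\sum_j\|\vx_j-\vx_j'\|^2\le n(4\pi n\zeta)^2/\sigma^2 .
\]
This is at most $0.02$ if $n\zeta\le c\min\{1,\sigma/\sqrt n\}$. The larger of the two lower bounds gives (ii).

\paragraph{The Frobenius error.}
For fixed locations, the matrices $\mX$ form a space of dimension $rs$. In orthonormal coordinates $\vv$ on this space, $\vy=\mG\vv+\vw$ with $\E\|\mG\|_\F^2=rs$. Under the prior $\mathcal{CN}(\bm0,\lambda\mI)$, Jensen's inequality bounds the Bayes risk from below:
\[
\E\operatorname{trace}(\sigma^{-2}\mG^*\mG+\lambda^{-1}\mI)^{-1}\ge\frac{rs}{\sigma^{-2}+\lambda^{-1}}.
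\]
Let $\lambda\to\infty$. \qed

\subsection{Proof of Proposition \ref{propVHL}}

In this proof $\va_\tau$ has length $n_1$. The vectors $\va_{k/r}$ are orthogonal, and $\mathcal H(\mX)=\sum_k(\va_{k/r}\otimes\ve_0)\va_{k/r}^\T$. Suppose that $\mX$ is a minimizer. Then there are a subgradient $\mY$ of the nuclear norm and a vector $\vp\in\C^n$ such that
\[
\|\mY\|\le1,\qquad\mY\overline{\va_{k/r}}=\va_{k/r}\otimes\ve_0,\qquad
\mathcal H^*(\mY)=\sum_jp_j\vb_j\ve_j^\T .
\]
Consider the polynomial
\[
\bm q(\tau)=\sum_jp_j\vb_je^{2\pi i\tau j}=(\va_\tau^*\otimes\mI_s)\mY\overline{\va_\tau}.
\]
It satisfies $\|\bm q(\tau)\|\le n_1$ for all $\tau$, and $\bm q(k/r)=n_1\ve_0$. Parseval's identity and averaging over $k$ give, respectively,
\begin{equation}\label{dual}
\sum_j|p_j|^2\|\vb_j\|^2\le n_1^2,\qquad\sum_{r\mid j}p_j\vb_j=n_1\ve_0 .
\end{equation}
Let $\mG$ have the columns $\vb_j$ with $r\mid j$, padded with independent copies to a total of $N'=\lceil(2-\eps)s\rceil$ columns. Let $\lambda$ be the distance from the first row of $\mG$ to the span of the other rows. The second relation in \eqref{dual} implies $n_1\le\lambda\|\vp\|$. The first then implies $\min_j\|\vb_j\|\le\lambda$.

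Put $L=\log(ns)$. Lemma~\ref{lemFree}, applied to $\mG^\T/\sqrt{N'}$, shows that the other rows are linearly independent with probability at least $1-e^{-5L}$. Given such rows,
\[
\E\lambda^2=N'-s+1\le(1-\eps)s+2 .
\]
Both $\lambda$, as a function of the first row, and $\|\vb_j\|$ are convex $1$-Lipschitz functions of independent variables bounded by $\sqrt\mu$. By Talagrand's inequality \cite[Theorem 2.1.13]{Tao}, each is within $C\sqrt{\mu L}$ of its root mean square, except with probability $e^{-5L}$. So with probability at least $1-n^{-1}$,
\[
\lambda\le\sqrt{(1-\eps)s+2}+C\sqrt{\mu L}<\sqrt s-C\sqrt{\mu L}\le\min_j\|\vb_j\| .
\]
On this event $\mX$ is not a minimizer. \qed

\section{Auxiliary Results}\label{sec6}

\begin{lemma}\label{lemWindow}
Let $m\ge\max\{100,2\ell\}$. Then $\omega$ is supported in $[m]$, $\omega_l\le3/m$, and $|K|^2$ is $2\pi m$-Lipschitz. Moreover,
\[
|K(t)|\le\Big(\frac\rho{3|t|}\Big)^\ell,\qquad
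|K(t)|^2\ge1-20m^2t^2,\qquad
|K(t)|^2\le0.96\ \text{ if }|t|\ge\frac1{4m}.
\]
\end{lemma}
\begin{proof}
The claims about $\omega$ follow from its definition. If $U,U'$ are independent with law $\omega$, then $|K(t)|^2=\E\cos(2\pi t(U-U'))$ and $|U-U'|\le m$. This gives the Lipschitz bound and the lower bound.

Let $G_q(t)=|\sin(\pi qt)|/(q|\sin\pi t|)$, so that $G_q(t)\le\min\{1,1/(2q|t|)\}$. We have
\[
|K|=G_{\lfloor m/2\rfloor}\,G_{\lfloor m/(2\ell)\rfloor}^{\,\ell},\qquad\lfloor m/(2\ell)\rfloor\ge m/(4\ell),
\]
which gives the decay. For $q=\lfloor m/2\rfloor$, the function $G_q$ decreases on $[0,1/q]$ and is at most $1/2$ on $[1/q,1/2]$. Since $q\ge0.495m$, its value at $1/(4m)$ is at most $0.976$. This proves the last bound.
\end{proof}

We need the following combination of \cite[Theorem 2.10]{BBH} and \cite[Theorem 2.6]{BH}. Let $\mH$ be a self-adjoint matrix of order $d$ that is the sum of a deterministic matrix and independent centered self-adjoint matrices of norm at most $R$. Put
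\[
\varsigma^2=\|\E(\mH-\E\mH)^2\|,\qquad v^2=\sup_{\|\mW\|_\F\le1}\E|\langle\mW,\mH-\E\mH\rangle|^2 .
\]
Write the Gaussian matrix with the same mean and covariance as $\bm A_0+\sum_\iota g_\iota\bm A_\iota$, with independent real standard normals $g_\iota$. Define $\mH_{\rm free}=\bm A_0\otimes1+\sum_\iota\bm A_\iota\otimes s_\iota$, where $(s_\iota)$ is a free semicircular family. Then, with probability at least $1-(d+1)e^{-t}$, every eigenvalue of $\mH$ lies within
\begin{equation}\label{free}
C\big(\sqrt{v\varsigma}\,(\log d)^{3/4}+v\sqrt t+R^{1/3}\varsigma^{2/3}t^{2/3}+Rt\big)
\end{equation}
of the spectrum of $\mH_{\rm free}$.

The next lemma is a version of the smallest singular value bounds in \cite{BH}. We derive it in the form we use.

\begin{lemma}\label{lemFree}
Let $\mM=\sum_\iota\xi_\iota\mM_\iota$ be an $N_1\times N_2$ matrix, where the $\mM_\iota$ are deterministic and the $\xi_\iota$ are independent and centered with $\E|\xi_\iota|^2=1$ and $|\xi_\iota|^2\le\mu$. Suppose that
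\[
a_1^2\mI\preceq\E\mM^*\mM\preceq2\mI,\qquad\E\mM\mM^*\preceq a_2^2\mI,\qquad g:=a_1-a_2>0,
\]
where $a_1,a_2\ge0$, and that $\sum_\iota|\langle\mW,\mM_\iota\rangle|^2\le\varrho^2\|\mW\|_\F^2$ for all $\mW$. Let $L\ge1$ satisfy $N_1+N_2\le e^{2L}$ and $\mu\varrho^2L^4\le cg^6$. Then, with probability at least $1-e^{-5L}$,
\[
\mM^*\mM\succeq(g/2)^2\mI\qquad\text{and}\qquad\|\mM\|\le5 .
\]
\end{lemma}
\begin{proof}
Consider
\[
\mH=\begin{bmatrix}\bm0&\mM\\\mM^*&g\mI\end{bmatrix}.
\]
We have $\varsigma\le\sqrt2$ and $v\le\sqrt2\varrho$. Taking $\mW=\mM_\iota$ shows that $\|\mM_\iota\|\le\varrho$, so $R\le\sqrt\mu\,\varrho$. With $t=8L$, the quantity \eqref{free} is at most $C(\mu\varrho^2L^4)^{1/6}\le g/3$.

The off-diagonal block of $\mH_{\rm free}$ has the form $\mM_{\rm free}=\sum_\iota\mM'_\iota\otimes s_\iota$, where
\[
\sum_\iota\mM_\iota'^*\mM'_\iota=\E\mM^*\mM,\qquad\sum_\iota\mM'_\iota\mM_\iota'^*=\E\mM\mM^* .
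\]
On the full Fock space, $s_\iota=l_\iota+l_\iota^*$ with $l_\iota^*l_{\iota'}=\mathbf 1_{\iota=\iota'}$. Thus $\mM_{\rm free}=\bm P_1+\bm P_2$, where $\bm P_1=\sum_\iota\mM'_\iota\otimes l_\iota$ and $\bm P_2=\sum_\iota\mM'_\iota\otimes l_\iota^*$ satisfy
\[
\bm P_1^*\bm P_1=\E\mM^*\mM\otimes1,\qquad\bm P_2\bm P_2^*=\E\mM\mM^*\otimes1 .
\]
It follows that $\mM_{\rm free}^*\mM_{\rm free}\succeq g^2$ and $\|\mM_{\rm free}\|\le2\sqrt2$. For $0<\lambda<1.6g$, the Schur complement of the upper left block of $\mH_{\rm free}-\lambda$ is
\[
g-\lambda+\mM_{\rm free}^*\mM_{\rm free}/\lambda\succeq g-\lambda+g^2/\lambda>0 .
\]
So $\mH_{\rm free}$ has no spectrum in $(0,1.6g)$.

Suppose $\mM^*\mM$ has an eigenvalue $x\le g^2/4$. Then $\mH$ has the eigenvalue $(g+\sqrt{g^2+4x})/2\in[g,1.21g]$. This point is more than $g/3$ away from the spectrum of $\mH_{\rm free}$, which is excluded on the event of \eqref{free}. On the same event,
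\[
\|\mM\|\le\|\mH\|\le g+2\sqrt2+g/3\le5 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec7}

For separated sources and random subspaces of large dimension, the number of unknowns does not determine the sample complexity of blind super-resolution. Finding the sources takes on the order of $r\sqrt{s\log n}$ samples, while recovering all parameters exactly takes $(1+o(1))rs$. Between the two thresholds, the unresolved PSFs act as noise of power $r$. Above the second, this noise can be removed in polynomial time.

Several questions remain open. We have not treated clustered sources, deterministic subspaces, or the window $n=(1\pm o(1))rs$. The exponents in $\Lambda$ are surely not optimal, and our results are theoretical, with no numerical study. Finally, the optimal noise bounds proved here concern Algorithms~\ref{alg1} and \ref{alg2}. They do not decide whether Vectorized Hankel Lift itself attains these rates when it is given more samples.

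\end{document}
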